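\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pt}{\mathrm{pt}}

\title{$SU(2)$-representations of Branched Covers from Two Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh, Li and Pinz\'on-Caicedo showed that a homology sphere which is a cyclic branched cover of a non-trivial prime knot has an irreducible $SU(2)$-representation if the knot is $2$-periodic or arises from a tangle adapted to a SICUP matrix. We give a short proof that uses only Floer's instanton homology of admissible bundles. Both cases come from one elementary lemma: if there were no such representation, an auxiliary $3$-manifold would carry exactly two flat connections. The proof also covers strongly invertible knots.
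\end{abstract}
\maketitle

\section{Introduction}

Instanton Floer homology is built from flat connections, so it can force a $3$-manifold group to have representations in $SU(2)$. The guiding problem is the following case of Problem 3.105(A) in Kirby's list.

\begin{conjecture}
The fundamental group of an integer homology sphere other than $S^3$ has an irreducible $SU(2)$-representation.
\end{conjecture}

This is known for Seifert fibered homology spheres \cite{FS}, for toroidal ones \cite{LPZ,BS-splice}, for surgeries on knots in $S^3$ \cite{KM-P}, and for double branched covers of knots in $S^3$ \cite{CNS,Zentner}. For the cyclic branched covers $\Sigma_d(K)$ of higher degree, Ghosh, Li and Pinz\'on-Caicedo proved the theorem below \cite[Theorem 1.2]{GLP}, apart from the strongly invertible case, which they left open.

\begin{theorem}\label{main}
Let $K\subset S^3$ be a non-trivial prime knot, let $d\geq 2$, and assume that $\Sigma_d(K)$ is an integer homology sphere. Then $\pi_1(\Sigma_d(K))$ has an irreducible $SU(2)$-representation in each of the following cases:
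\begin{enumerate}
\item $K$ is $2$-periodic or strongly invertible;
\item $K$ arises from a tangle adapted to a $d\times d$ SICUP matrix (Definition~\ref{def:adapted}).
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{GLP} is a case analysis that rests on two theorems relating representations to instanton ranks and on an unknot detection theorem for instanton knot homology. The proof of (2) uses the equivariant singular instanton homology of \cite{DS}, and carries a cobordism map through three natural isomorphisms to reach framed instanton homology.

We replace all of this by one count, Lemma~\ref{two}. In the absence of irreducible representations, a certain closed manifold has a Floer complex with just two generators. In case (1), this is too few for an operator of degree $-2$ to have a non-zero eigenvalue. In case (2), it makes a cobordism map an isomorphism, although the hypothesis says that the map is zero. Besides the basic construction of Floer homology, case (1) uses the Kronheimer--Mrowka non-vanishing theorem for closed manifolds. Case (2) uses Floer's exact triangle, together with the Baldwin--Sivek dimension formula to interpret the hypothesis. No result of \cite{GLP} is assumed.

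Several ideas are borrowed. From \cite{GLP} we keep the plan of viewing $\Sigma_d(K)$ as a double branched cover in (1), and of factoring a definite cobordism through a knot trace in (2). The auxiliary manifold and the two-point count are those used by Kronheimer and Mrowka for knots in $S^3$ \cite[Section 7]{KM}. The passage from traceless representations to the double cover is from \cite{CNS,Zentner}, and testing non-degeneracy on a finite cover is from \cite{BN}. Computing a cobordism map from its flat connections is a familiar device; see for instance \cite{Daemi,DLVW}.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:periodic} counts the flat connections and proves (1). Section~\ref{sec:nu} applies the count to surgeries on links, and Section~\ref{sec:tangles} deduces (2). Manifolds and maps are smooth, and Floer homology has complex coefficients.

\section{Symmetric Knots and Double Branched Covers}\label{sec:periodic}

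This section begins with the lemma on which both parts of the theorem depend. We then apply it to homology spheres with an involution. Call a homology sphere \emph{$SU(2)$-abelian} if its fundamental group has no irreducible $SU(2)$-representation. As the group is perfect, all of its $SU(2)$-representations are then trivial.

Let $Z$ be a closed oriented $3$-manifold, and let $w\subset Z$ be a closed curve with odd intersection with some closed oriented surface. Floer's group $I_*(Z)_w$ is relatively $\Z/8$-graded; see \cite{Donaldson} and \cite[Section 7]{KM}. The \emph{critical points} in its construction are the conjugacy classes of homomorphisms $\alpha\colon\pi_1(Z\setminus w)\to SU(2)$ sending the meridian of $w$ to $-1$. We call them flat connections, since $\ad\alpha$ is a flat $SO(3)$-connection on $Z$. If they are all \emph{non-degenerate}, meaning that $H^1(Z;\ad\alpha)=0$, then they form a basis of a complex computing $I_*(Z)_w$. A closed oriented surface $R\subset Z$ defines an operator $\mu(R)$ of degree $-2$ on $I_*(Z)_w$.

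\begin{theorem}[{\cite[Theorem 7.21]{KM}}]\label{nonvanishing}
Suppose that $Z$ is irreducible, and that $R$ is connected, has genus $h\geq1$, minimizes the Thurston norm in its homology class, and has $w\cdot R$ odd. Then $2h-2$ is an eigenvalue of $\mu(R)$ on $I_*(Z)_w$.
\end{theorem}

Write $T^3=T^2\times S^1$. Choose a circle $w\subset T^3$ in the class $(1,1,1)$ and a disk $D\subset T^2$ such that $D\times S^1$ misses $w$, and put $F=T^2\setminus\operatorname{int}D$. Let $J$ be a knot in a homology sphere $Y$, with exterior $X$, meridian $m$ and Seifert longitude $\ell$. Replacing $D\times S^1$ by $X$ gives the closed manifold
\[
Z(Y,J)=X\cup (F\times S^1),\qquad m=\pt\times S^1,\quad \ell=\partial F\times\pt .
\]
If $J$ is the unknot, then $Z(Y,J)=Y\#T^3$.

\begin{lemma}\label{two}
Suppose that the double branched cover $\Sigma=\Sigma_2(Y,J)$ is an $SU(2)$-abelian homology sphere. Then $Z=Z(Y,J)$ has exactly two critical points $\alpha_+,\alpha_-$. They are non-degenerate, and $\ad\alpha_+=\ad\alpha_-$.
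\end{lemma}

\begin{proof}
Each coordinate torus of $T^3$ meets $w$ once. So a critical point is a conjugacy class of triples $(\rho,x,y)$, where $\rho\colon\pi_1(X)\to SU(2)$ is a homomorphism, $x,y\in SU(2)$ are the holonomies along the standard generators of $\pi_1(F)$, and
\begin{equation}\label{relations}
[x,\rho(m)]=-1,\qquad [y,\rho(m)]=-1,\qquad [x,y]=-\rho(\ell).
\end{equation}
The first relation makes $\rho(m)$ traceless, so $\rho(m)^2=-1$. Let $\widetilde X\subset\Sigma$ be the double cover of $X$. The restriction of $\ad\rho$ to $\pi_1(\widetilde X)$ kills $m^2$, and so descends to a map $\pi_1(\Sigma)\to SO(3)$. This map lifts to $SU(2)$ because $H^2(\Sigma;\Z/2)=0$, and is therefore trivial. Hence the image of $\rho$ is $\{\pm1,\pm\rho(m)\}$. In particular $\rho$ factors through $H_1(X)=\Z$, so it is determined by $\rho(m)$, and $\rho(\ell)=1$. Now \eqref{relations} says that $x,y,\rho(m)$ anticommute in pairs, that is, they form an orthonormal triple of imaginary quaternions. There are exactly two such triples up to conjugacy:
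\[
\alpha_\pm\colon\quad (x,y,\rho(m))=(\mathbf i,\mathbf j,\pm\mathbf k).
\]

They have the same adjoint representation, whose image is the diagonal subgroup $G\cong(\Z/2)^2$ of $SO(3)$. Let $\widehat Z\to Z$ be the associated $4$-fold cover. The regular representation of $G$ is $\R\oplus\ad\alpha_\pm$, so
\[
H^1(\widehat Z;\R)\cong H^1(Z;\R)\oplus H^1(Z;\ad\alpha_\pm).
\]
The corresponding cover of $T^3$ is a $3$-torus, in which the preimage of $D\times S^1$ is a pair of solid tori. We obtain $\widehat Z$ by replacing each of them with $\widetilde X$, with a Seifert surface taking the place of a meridian disk. Both $X$ and $\widetilde X$ are knot exteriors in homology spheres, so these replacements do not change homology. Thus $b_1(\widehat Z)=3=b_1(Z)$, and $H^1(Z;\ad\alpha_\pm)=0$.
\end{proof}

\begin{theorem}\label{involution}
Let $\Sigma\neq S^3$ be an irreducible homology sphere. If $\Sigma$ has an orientation-preserving involution $\tau\neq\mathrm{id}$ with a fixed point, then $\Sigma$ is not $SU(2)$-abelian.
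\end{theorem}

\begin{proof}
The fixed set of $\tau$ is a non-empty closed $1$-manifold. By Smith theory it is a mod $2$ homology sphere \cite[Chapter III]{Bredon}, hence one circle. So $\Sigma=\Sigma_2(Y,J)$ for a knot $J$ in $Y=\Sigma/\tau$. Loops in $Y$ based on $J$ lift to loops in $\Sigma$, so $\pi_1(\Sigma)\to\pi_1(Y)$ is onto and $Y$ is a homology sphere.

The exterior $X$ of $J$ is irreducible. Indeed, a sphere in $X$ bounds a homology ball $B\subset X$, which has two disjoint lifts to $\Sigma$. The boundary of the first lift bounds a ball, which either is that lift or contains the second. In both cases $B$ is a ball. Moreover, $X$ is not a solid torus, since otherwise $\Sigma$ would be a homology sphere of Heegaard genus at most one, hence $S^3$. Therefore $\partial X$ is incompressible in $X$, the manifold $Z=Z(Y,J)$ is irreducible, and a minimal genus Seifert surface $S$ for $J$ has genus $g\geq1$.

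The surface $R=S\cup F$ has genus $g+1$, and $w\cdot R=\pm1$. It minimizes the Thurston norm, because $S$ and $F$ do so in $X$ and $F\times S^1$, and an incompressible surface homologous to $R$ can be isotoped so that $\partial X$ cuts it into pieces none of which is a disk. By Theorem~\ref{nonvanishing}, $\mu(R)$ has the eigenvalue $2g\neq0$.

If $\Sigma$ were $SU(2)$-abelian, Lemma~\ref{two} would give $\dim I_*(Z)_w\leq2$. But an operator of degree $-2$ on a $\Z/8$-graded space of dimension at most $2$ has square zero.
\end{proof}

\begin{definition}
Let $f$ be an involution of $S^3$ whose fixed set is a circle, and let $K$ be a knot with $f(K)=K$. We say that $K$ is \emph{$2$-periodic} if the circle misses $K$, and \emph{strongly invertible} if the circle meets $K$ in two points.
\end{definition}

\begin{cor}
Theorem~\ref{main} holds in case (1).
\end{cor}

\begin{proof}
Put $\Sigma=\Sigma_d(K)$. Choose a fixed point $p\notin K$ of $f$, and a point $\tilde p\in\Sigma$ above it. Since $f$ acts on $H_1(S^3\setminus K)$ by $\pm1$, it preserves the kernel of $\pi_1(S^3\setminus K,p)\to\Z/d$. So it has a lift $\tau$ fixing $\tilde p$. This lift extends smoothly over the branch locus, as $f$ acts by orthogonal bundle maps on a suitable tubular neighborhood of $K$. Now $\tau^2$ is a deck transformation fixing $\tilde p$, so it is the identity. Like $f$, the map $\tau$ is non-trivial and preserves orientation.

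A cyclic branched cover of a prime knot is irreducible \cite{Plotnick}, and a cyclic branched cover of a non-trivial knot is not $S^3$, by the Smith conjecture \cite{MB}. Thus Theorem~\ref{involution} applies.
\end{proof}

\begin{remark}
When $K$ is $2$-periodic, $\tau$ commutes with the deck transformations and so fixes the whole preimage of the axis of $f$. That preimage is therefore connected, which means that the linking number of $K$ with the axis is prime to $d$. The opposite case, treated separately in \cite{GLP}, never occurs.
\end{remark}

\section{Definite Surgeries and the $\nu^\sharp$ invariant}\label{sec:nu}

We now compute one cobordism map in two ways, first from the exact triangle and then from Lemma~\ref{two}.

For a closed oriented $3$-manifold $M$ and a multicurve $\lambda\subset M$, the framed instanton homology $I^\#(M,\lambda)$ is the $+2$-eigenspace of the point class operator $\mu(\pt)$ on $I_*(M\#T^3)_{w+\lambda}$. An empty $\lambda$ is omitted. We have $I^\#(S^3)\cong\C$. (The usual choice of $w$, a coordinate circle, differs from ours by a linear diffeomorphism of $T^3$.)

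Let $M$ be surgery on a framed link $L\subset S^3$. Place $L$ in a ball in $T^3\setminus w$, attach $2$-handles to $T^3\times[0,1]$ along it, and reverse the orientation. The result is a cobordism $V_L$ from $M\#T^3$ to $T^3$, which we equip with the bundle dual to $w\times[0,1]$. The induced map on $I_*$ commutes with $\mu(\pt)$ and restricts to
\[
\phi_L\colon I^\#(M)\to I^\#(S^3).
\]
If $C$ is a component of $L$, then $V_L$ is a composite of two cobordisms of which the second is $V_C$. So $\phi_L$ factors through $\phi_C$.

We quote two facts about a knot $C\subset S^3$ with meridian $m$. The first is Floer's exact triangle \cite[Theorem 2.1, Sections 3 and 7.5]{Scaduto}. If $C$ has framing $a$, there is an exact sequence
\begin{equation}\label{triangle}
I^\#(S^3_a(C))\xrightarrow{\ \phi_C\ } I^\#(S^3)\longrightarrow I^\#(S^3_{a-1}(C),m)\longrightarrow I^\#(S^3_a(C)).
\end{equation}
That the cobordism between the two untwisted terms carries the bundle $w\times[0,1]$ is spelled out in \cite[Section 3]{LY} and in \cite{GME}.

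The second describes the Baldwin--Sivek invariants $\nu=\nu^\sharp(C)$ and $r_0=r_0(C)$; see \cite[Theorem 1.1, Definition 3.6]{BS1} and \cite[Theorems 1.12, 1.13]{BS2}. For every integer $n$,
\begin{equation}\label{dimension}
\dim I^\#(S^3_n(C))=\dim I^\#(S^3_n(C),m)=r_0+|n-\nu|,
\end{equation}
unless $n=\nu=0$. In that case the two dimensions are $r_0$ and $r_0+2$ respectively if $C$ is \emph{V-shaped}, and $r_0+2$ and $r_0$ if $C$ is \emph{W-shaped}.

\begin{lemma}\label{vanishing}
Let $C$ have framing $a$, and suppose that
\begin{equation}\label{hyp}
1\leq a\leq\nu^\sharp(C),\qquad\text{or}\qquad a=1,\ \ \nu^\sharp(C)=0\ \text{ and $C$ is V-shaped}.
\end{equation}
Then $\phi_C=0$.
\end{lemma}

\begin{proof}
In both cases the formulas above give $\dim I^\#(S^3_{a-1}(C),m)=\dim I^\#(S^3_a(C))+1$. So the last map in \eqref{triangle} is not injective, and the middle map is non-zero. Its domain is one-dimensional, so it is injective, and $\phi_C=0$.
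\end{proof}

\begin{proposition}\label{iso}
Suppose that the linking matrix $A$ of $L$ is unimodular and positive definite, and that the homology sphere $M$ obtained by surgery on $L$ is $SU(2)$-abelian. Then $\phi_L$ is an isomorphism.
\end{proposition}

\begin{proof}
The double branched cover of the unknot in $M$ is $M\#M$, which is $SU(2)$-abelian. So Lemma~\ref{two} applies to $M\#T^3$, and likewise to $T^3$. At each end of $V=V_L$ the Floer complex thus has the basis $\alpha_+,\alpha_-$. The chain map counts instantons of index zero on $V$, with cylindrical ends attached. We show that these are exactly the flat connections.

The handles are attached along null-homotopic curves in $T^3\setminus w$. Hence $V$ has exactly two flat connections $B_+,B_-$, given by the triples $(\mathbf i,\mathbf j,\pm\mathbf k)$, and $B_\pm$ has limit $\alpha_\pm$ at both ends. They are irreducible, and $H^1(V;\ad B_\pm)=H^1(T^3;\ad\alpha_\pm)=0$. The $4$-fold cover $\widehat V$ that trivializes $\ad B_\pm$ is built in the same way as $V$, from four split copies of $L$. Its intersection form is $(-A)^{\oplus4}\oplus0$, so it has no non-zero self-dual $L^2$ harmonic $2$-forms \cite[Proposition 4.9]{APS}. By pulling back, $V$ has none with coefficients in $\ad B_\pm$. The deformation complex of $B_\pm$ is therefore acyclic, that is, $B_\pm$ is a regular instanton of index zero.

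By the index theorem \cite{APS,Donaldson}, an instanton $B$ on $V$ has index $8\kappa(B)+c$. Here $\kappa(B)\geq0$ is its normalized energy, and $c$ depends only on $V$ and the adjoint connections of the two limits. Since $\ad\alpha_+=\ad\alpha_-$ at each end, $c$ is the same for all limits, and taking $B=B_+$ gives $c=0$. So an instanton of index zero is flat, and is $B_+$ or $B_-$.

The perturbations needed for transversality can be taken small and zero near the critical points \cite[Chapter 5]{Donaldson}. They do not alter this count, since $B_\pm$ are regular and energy zero leaves no room for bubbling or breaking. Up to sign, then, the chain map sends $\alpha_+$ to $\alpha_+$ and $\alpha_-$ to $\alpha_-$. It is an isomorphism of complexes, and so $\phi_L$ is an isomorphism.
\end{proof}

\begin{theorem}\label{surgery}
Let $L\subset S^3$ be a framed link whose linking matrix is unimodular and positive definite. If some component $C$ of $L$ satisfies \eqref{hyp}, then surgery on $L$ is not $SU(2)$-abelian.
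\end{theorem}

\begin{proof}
The map $\phi_L$ factors through $\phi_C$, which is zero by Lemma~\ref{vanishing}. Its target is non-zero, so it is not an isomorphism. Apply Proposition~\ref{iso}.
\end{proof}

\section{Branched covers obtained from adapted tangles}\label{sec:tangles}

It remains to recall the meaning of condition (2), as given in \cite[Section 4]{GLP}, and to match it with Theorem~\ref{surgery}.

\begin{definition}\label{def:adapted}
A matrix $A=(a_{ij})$ is \emph{SICUP} if it is symmetric, integral, circulant, unimodular and positive definite. A tangle $\beta$ is \emph{adapted} to a $d\times d$ SICUP matrix $A$ if its closure $\gamma$ is unknotted, the closure of $\beta^d$ is a link $L=L_1\cup\dots\cup L_d$ with linking matrix $A$, and one of the following holds:
\begin{itemize}
\item $\nu^\sharp(L_1)\neq0$ and $a_{11}\leq\nu^\sharp(L_1)$;
\item $\nu^\sharp(L_1)=0$, the knot $L_1$ is V-shaped, and $a_{11}\leq1$;
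\item $\nu^\sharp(L_1)=0$, the knot $L_1$ is W-shaped, and $a_{11}\leq-1$.
\end{itemize}
The knot $K$ \emph{arises from} $\beta$ if it is the image in $S^3_{+1}(\gamma)\cong S^3$ of the axis $U$ about which $\beta$ is closed.
\end{definition}

\begin{proposition}
Theorem~\ref{main} holds in case (2).
\end{proposition}

\begin{proof}
The $d$-fold cyclic cover of $S^3$ branched over $U$ is $S^3$, and the preimage of $\gamma$ is $L$. Since $L$ has $d$ components, the $+1$-framing curve $\eta$ of $\gamma$ lifts to a framing curve $\eta_i$ on each $L_i$, and $\Sigma_d(K)$ is surgery on $L$ with these framings.

The framings are the diagonal entries of $A$. Indeed, lifting a Seifert surface for $\gamma$ gives $\lk(\eta_i,L)=\lk(\eta,\gamma)=1$, so the rows of the matrix of the surgery sum to $1$. The rows of $A$ also sum to $1$, because their common sum is a positive integer eigenvalue of a unimodular matrix. The two matrices agree off the diagonal, so they are equal.

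Finally, $a_{11}\geq1$ because $A$ is positive definite. This excludes the third alternative in Definition~\ref{def:adapted}, and the other two are \eqref{hyp} for $C=L_1$. Theorem~\ref{surgery} completes the proof.
\end{proof}

\end{document}
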